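\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem~\ref{thm:local}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mr}{\mathfrak{m}_{\bar r}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[The localized Gouv\^ea--Mazur conjecture]{A short proof of the localized Gouv\^ea--Mazur conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

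\begin{abstract}
Starting from the ghost theorem of Liu, Truong, Xiao and Zhao, Ren proved that the $U_p$-slopes $\leq m-4$ agree in two weights congruent modulo $(p-1)p^m$, after localization at an absolutely irreducible residual representation that is reducible and very generic at $p$. We give a short, elementary deduction from the same theorem, which needs no description of the vertices of the ghost Newton polygon. It covers all slopes $<m+1$. This range is optimal, and it gives the bound originally predicted by Gouv\^ea and Mazur for these representations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a positive integer $N$ not divisible by $p$, and let $v_p$ be the valuation on $\CC_p$ with $v_p(p)=1$. If $U_p$ acts on a space $S$ of modular forms, $d(S,h)$ denotes the number of its eigenvalues of valuation $h$, counted with algebraic multiplicity. The following prediction appears in \cite{GM}.

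\begin{conjecture}[Gouv\^ea--Mazur]\label{conj}
Let $h\in\QQ_{\geq0}$. If $k_1,k_2\geq 2h+2$ are congruent modulo $(p-1)p^m$ for an integer $m\geq h$, then
\[d\big(S_{k_1}(\Gamma_0(Np)),h\big)=d\big(S_{k_2}(\Gamma_0(Np)),h\big).\]
\end{conjecture}

Wan \cite{Wan} obtained this equality when $m$ exceeds a quadratic function of $h$, while Buzzard and Calegari \cite{BC} showed that $m\geq h$ does not always suffice. Ren \cite{Ren} proved a linear bound on the components attached to certain residual Galois representations. Ren's starting point, which is also ours, is the ghost conjecture of Bergdall and Pollack \cite{BP1,BP2}, established for these components by Liu, Truong, Xiao and Zhao \cite{LTXZ1,LTXZ2}.

Let $\calO$ be the ring of integers of a sufficiently large finite extension of $\QQ_p$, with residue field $\FF$. We consider absolutely irreducible representations $\bar r:\Gal(\bar\QQ/\QQ)\to\GL_2(\FF)$ whose restriction to the inertia group at $p$ has the shape
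\begin{equation}\label{eq:generic}
\bar r|_{\mathrm{I}_{\QQ_p}}\simeq
\begin{bmatrix}\omega_1^{a+b+1}&*\\0&\omega_1^b\end{bmatrix},
\qquad 2\leq a\leq p-5,\quad 0\leq b\leq p-2,
\end{equation}
where $\omega_1$ is the first fundamental character. A subscript $\mr$ indicates localization at the corresponding maximal ideal of the Hecke algebra.

\begin{theorem}[Main theorem]\label{thm:main}
Let $p\geq11$, let $\bar r$ be absolutely irreducible and satisfy \eqref{eq:generic}, and let $\psi$ be a character of $(\ZZ/p\ZZ)^\times$. Let $m\geq0$ be an integer and $h$ a rational number with $0\leq h<m+1$. If the integers $k_1,k_2$ satisfy
\begin{enumerate}
\item $k_1>h+1$ and $k_2>h+1$,
\item $k_1\equiv k_2\pmod{(p-1)p^m}$,
\end{enumerate}
then $d\big(S_{k_1}(\Gamma_0(Np),\psi)_{\mr},h\big)=d\big(S_{k_2}(\Gamma_0(Np),\psi)_{\mr},h\big)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The main theorem of \cite{Ren} is the case $h=m-4$. The cases $h\leq m$ give Conjecture~\ref{conj} on the $\bar r$-component. The value $h=m+1$ cannot be allowed; see Remark~\ref{rem:sharp}.
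\item There is no conflict with \cite{BC}. The counterexamples there come from residual representations that are either irreducible at $p$ or globally reducible.
\end{enumerate}
\end{remark}

As in \cite{Ren}, the ghost theorem turns Theorem~\ref{thm:main} into a statement about an explicit power series $G(w,t)=\sum_n g_n(w)t^n$, evaluated at the points $w_k:=\exp(p(k-2))-1$. We recall $G$ in \S\ref{sec:ghost}.

\begin{theorem*}
Let $m\geq0$ and $k_1,k_2$ be integers with $k_1\equiv k_2\pmod{p^m}$. Every $h<m+1$ has the same multiplicity as a slope of $G(w_{k_1},-)$ and of $G(w_{k_2},-)$.
\end{theorem*}

The corresponding result for $h\leq m-4$ is \cite[Theorem~2.3]{Ren}. Its proof there is the only earlier one that we know, and it is the one invoked in \cite{LTXZ2}. It rests on the classification of the vertices of the Newton polygon by near-Steinberg ranges \cite[Theorem~5.19]{LTXZ1} and on the accompanying convexity estimates. It then bounds a particular segment through several cases, with logarithmic error terms and a computer calculation.

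None of this is needed here, and we prove Theorem~\ref{thm:local} from the definition of $G$. The idea is to study a single polygon attached to the whole disc $v_p(w-w_{k_1})\geq m+1$, instead of the polygons at the two weights. We show that if a line of slope less than $m+1$ supports this polygon at its $n$-th point, then $g_n$ has no zero in the disc, and so has constant valuation there. This takes one crude inequality (Lemma~\ref{lem:lower}) and one reflection identity (Lemma~\ref{lem:duality}). The identity is a form of the \emph{ghost duality} of \cite[Proposition~4.18(4)]{LTXZ1}; we include a short proof.

\section{The ghost theorem}\label{sec:ghost}

This section collects the results that we quote and reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:local}. For the rest of the paper, $p\geq11$, $2\leq a\leq p-5$, and $s\in\{0,\dots,p-2\}$.

\begin{definition}\label{def:ghost}
\begin{enumerate}
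\item Put
\[
(\beta_1,\beta_2):=\begin{cases}
(s,\ a+s+2)&\text{if }a+s<p-1,\\
(a+s-p+2,\ s+1)&\text{if }a+s\geq p-1,
\end{cases}
\]
and for $x\in\ZZ$ put
\[
\kappa(x):=\beta_1+\beta_2+(p-1)(x-1),\quad
u(x):=\Big\lceil\frac{x-\beta_1}{p+1}\Big\rceil+\Big\lceil\frac{x-\beta_2}{p+1}\Big\rceil.
\]
\item The \emph{ghost series} is $G(w,t):=\sum_{n\geq0}g_n(w)t^n$, where
\begin{align*}
g_n(w)&:=\prod_{x\geq1}(w-w_{\kappa(x)})^{e_n(x)},\\
e_n(x)&:=\max\big\{0,\ \min\{n-u(x),\ 2x-u(x)-n\}\big\}.
\end{align*}
Each product is finite, and $g_0=1$.
\item The \emph{slopes} of an entire series $\sum_n c_nt^n$ with $c_0=1$ are those of its Newton polygon. Thus the \emph{multiplicity} of a real number $h$ as a slope is the difference between the largest and the smallest $n$ at which $v_p(c_n)-hn$ is minimal.
\end{enumerate}
\end{definition}

\begin{remark}
This is the series $G^{(\varepsilon)}$ of \cite[Definition~2.25]{LTXZ1} for $\varepsilon=\omega^{-s+b}\times\omega^{a+s+b}$, where $\omega$ is the Teichm\"uller character. We have only indexed its zeros differently. Indeed, write $\beta_1+\beta_2=k_\varepsilon+(p-1)\delta$ with $2\leq k_\varepsilon\leq p$ and $\delta\in\{0,1\}$, and put $t_i:=\beta_i+\delta$. For $k=k_\varepsilon+(p-1)k_\bullet$ with $k_\bullet\geq 0$, the exponent of $w-w_k$ is defined there as $\max\{0,\min\{n-d_k^{\mathrm{ur}},d_k^{\mathrm{Iw}}-d_k^{\mathrm{ur}}-n\}\}$, where
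\[
d_k^{\mathrm{Iw}}=2k_\bullet+2-2\delta,\qquad
d_k^{\mathrm{ur}}=\Big\lfloor\frac{k_\bullet-t_1}{p+1}\Big\rfloor+\Big\lfloor\frac{k_\bullet-t_2}{p+1}\Big\rfloor+2
\]
by \cite[Corollary~4.4 and Proposition~4.7]{LTXZ1}. With $x:=k_\bullet+1-\delta$, this reads $k=\kappa(x)$, $d_k^{\mathrm{Iw}}=2x$ and $d_k^{\mathrm{ur}}=u(x)$. The index $x=0$, if it occurs, has exponent zero.
\end{remark}

Let $\bar r$ be as in Theorem~\ref{thm:main}. The line on which inertia acts by $\omega_1^{a+b+1}$ is stable under the decomposition group, so $\bar r$ is reducible and very generic at $p$ in the terminology of \cite{LTXZ2}. For a given $k$, the determinant of $\bar r$ on inertia singles out one character $\psi_k$ such that $S_k(\Gamma_0(Np),\psi)_{\mr}=0$ for all $\psi\neq\psi_k$. This character depends only on $k$ modulo $p-1$. We write $S_k^\dagger$ for overconvergent cusp forms.

\begin{theorem}[Ghost theorem, {\cite[\S1.2 and Theorem~1.3]{LTXZ2}}]\label{thm:ghost}
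Take $s=b$. There are a series $C(w,t)\in\calO[\![w,t]\!]$ and an integer $\mu(\bar r)\geq0$ such that, for every $k\geq2$,
\begin{enumerate}
\item $C(w_k,t)=\det\big(1-tU_p\mid S_k^\dagger(\Gamma_0(Np),\psi_k)_{\mr}\big)$;
\item the multiplicity of any $h>0$ as a slope of $C(w_k,-)$ is $\mu(\bar r)$ times its multiplicity as a slope of $G(w_k,-)$.
\end{enumerate}
\end{theorem}

The next theorem holds for every $s$. Its proof occupies \S\ref{sec:disc} and \S\ref{sec:proof}.

\begin{theorem}\label{thm:local}
Let $m\geq0$ and $k_1,k_2$ be integers with $k_1\equiv k_2\pmod{p^m}$. Every $h<m+1$ has the same multiplicity as a slope of $G(w_{k_1},-)$ and of $G(w_{k_2},-)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:local}]
We may suppose that $\psi=\psi_{k_1}=\psi_{k_2}$, as otherwise both spaces vanish. Since $0\leq h<k_i-1$, Coleman's classicality theorem \cite{Col1,Col2} says that the classical and overconvergent spaces of weight $k_i$ have the same slope $h$ part. So we must show that $h$ has the same multiplicity in $C(w_{k_1},-)$ and in $C(w_{k_2},-)$. For $h>0$, combine Theorems~\ref{thm:ghost} and~\ref{thm:local}. For $h=0$, the multiplicity is the degree of the image of $C(w_{k_i},t)$ in $\FF[t]$. This image is independent of $i$, because $w_{k_i}\in p\ZZ_p$.
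\end{proof}

\section{The Newton polygon of a disc}\label{sec:disc}

We first describe the quotient $g_n/g_{n-1}$ by two intervals, as in \cite[\S4]{LTXZ1}. All intervals below are intervals of integers, possibly empty.

\begin{notation}
Define $\beta_n$ for all $n\geq1$ by $\beta_{n+2}:=\beta_n+p+1$. The differences $\beta_{n+1}-\beta_n$ alternate between $a+2$ and $p-1-a$, so
\begin{equation}\label{eq:gaps}
4\leq\beta_{n+1}-\beta_n\leq p,\qquad \beta_n\geq4(n-1).
\end{equation}
Since $0\leq\beta_1<\beta_2\leq p$, the function $u$ vanishes at $0$ and increases by steps of $0$ or $1$. For $x\geq0$, the value $u(x)$ is the number of $n\geq 1$ with $\beta_n<x$. The function $2x-u(x)$ is therefore strictly increasing and vanishes at $0$. For $n\geq1$, let $\alpha_n$ be the least $x$ with $2x-u(x)\geq n$; then $1\leq\alpha_n\leq n$. For all $n\geq1$ and $x\in\ZZ$ we have
\begin{equation}\label{eq:ends}
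x\leq\beta_n\iff u(x)<n,\qquad x\geq\alpha_n\iff 2x-u(x)\geq n.
\end{equation}
Finally, put $A_n:=[n,\beta_n]$ and $B_n:=[\alpha_n,n-1]$, so that
\begin{equation}\label{eq:sizes}
|A_n|=\beta_n-n+1\geq3(n-1),\qquad |B_n|\leq n-1.
\end{equation}
\end{notation}

By Definition~\ref{def:ghost}, the difference $e_n(x)-e_{n-1}(x)$ is $1$ if $u(x)<n\leq x$, is $-1$ if $x<n\leq2x-u(x)$, and is $0$ otherwise. In view of \eqref{eq:ends}, this says that
\begin{equation}\label{eq:increment}
e_n(x)-e_{n-1}(x)=\begin{cases}
1&\text{if }x\in A_n,\\
-1&\text{if }x\in B_n,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{notation}
Fix $m,k_1,k_2$ as in Theorem~\ref{thm:local}.
\begin{enumerate}
\item Call a positive integer $x$ \emph{special} if $\kappa(x)\equiv k_1\pmod{p^m}$. The special integers are the positive members of one residue class modulo $p^m$.
\item For $z\geq1$ and $n\geq0$, put
\[
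\nu(z):=1+\min\{m,\ v_p(k_1-\kappa(z))\},\qquad V_n:=\sum_{z\geq1}e_n(z)\nu(z).
\]
(One may think of $V_n$ as the minimum of $v_p(g_n(w))$ on the disc $v_p(w-w_{k_1})\geq m+1$ in $\CC_p$.) If $x$ is special, then
\begin{equation}\label{eq:nu}
\nu(z)=1+\min\{m,\ v_p(x-z)\}\qquad\text{for all }z\geq1.
\end{equation}
\item For $n\geq1$, put $\lambda_n:=V_n-V_{n-1}$. By \eqref{eq:increment},
\begin{equation}\label{eq:lambda}
\lambda_n=\sum_{z\in A_n}\nu(z)-\sum_{z\in B_n}\nu(z).
\end{equation}
\end{enumerate}
\end{notation}

Theorem~\ref{thm:local} follows quickly from the next proposition, which we prove in \S\ref{sec:proof}.

\begin{proposition}\label{prop:key}
Let $h<m+1$, and suppose that the function $i\mapsto V_i-hi$ on $\ZZ_{\geq0}$ attains its minimum at $n$. Then $e_n(x)=0$ for every special $x$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:local} assuming Proposition~\ref{prop:key}]
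By \eqref{eq:increment} and \eqref{eq:sizes},
\[V_n\geq\deg g_n=\sum_{i=1}^n(|A_i|-|B_i|)\geq n(n-1).\]
Hence the set $M$ of indices that minimize $V_n-hn$ is finite and nonempty.

Let $k\in\{k_1,k_2\}$. For every $z\geq1$ we have
\[v_p(w_k-w_{\kappa(z)})=1+v_p(k-\kappa(z))\geq\nu(z),\]
with equality if $z$ is not special. Therefore $v_p(g_n(w_k))\geq V_n$ for all $n$, and Proposition~\ref{prop:key} gives equality for $n\in M$. It follows that $v_p(g_n(w_k))-hn$ is minimal exactly for $n\in M$. So the multiplicity of $h$ is $\max M-\min M$ in both weights.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:proof}

We need two facts about the numbers $\lambda_n$.

\begin{lemma}\label{lem:lower}
If $A_n$ contains a special integer, then $\lambda_n\geq m+1$.
\end{lemma}

\begin{proof}
Let $x\in A_n$ be special, and put $P:=|A_n|-1$ and $Q:=|B_n|$. By \eqref{eq:sizes}, we have $P\geq\max\{0,3Q-1\}\geq2Q$. Since $\nu(x)=m+1$ and $\nu\geq1$, the first sum in \eqref{eq:lambda} is at least $m+1+P$. The differences $x-z$ for $z\in B_n$ are distinct elements of $[1,P+Q]$. Hence \eqref{eq:nu} gives
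\[
\sum_{z\in B_n}\nu(z)\leq Q+v_p\big((P+Q)!\big)\leq Q+\frac{P+Q}{p-1}\leq Q+\frac{P+Q}{3}\leq P.\qedhere
\]
\end{proof}

\begin{lemma}[Ghost duality]\label{lem:duality}
Let $x$ be special, let $u(x)<i\leq x$, and put $j:=2x+1-i$. If $\beta_j\leq p^{m+1}$, then
\[\lambda_i+\lambda_j=\kappa(x)-2.\]
\end{lemma}

\begin{proof}
For an integer $L\geq0$, put $F(L):=\sum_{y=1}^L(1+v_p(y))$. Only the multiples of $p$ contribute to $\sum_{y=1}^Lv_p(y)$, so this sum equals $F(\lfloor L/p\rfloor)$. That is,
\begin{equation}\label{eq:F}
F(L)-F(\lfloor L/p\rfloor)=L.
\end{equation}

By \eqref{eq:ends}, $x$ lies in both $A_i$ and $B_j$. The intervals $A_i,B_i,A_j,B_j$ are contained in $[1,p^{m+1}]$, so \eqref{eq:nu} gives $\nu(z)=1+v_p(x-z)$ for each of their elements $z\neq x$. Writing $\ell:=x-i=j-1-x$, we obtain from \eqref{eq:lambda}
\begin{align*}
\lambda_i&=\big(F(\ell)+\nu(x)+F(\beta_i-x)\big)-\big(F(x-\alpha_i)-F(\ell)\big),\\
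\lambda_j&=\big(F(\beta_j-x)-F(\ell)\big)-\big(F(x-\alpha_j)+\nu(x)+F(\ell)\big).
\end{align*}
Adding these gives
\begin{equation}\label{eq:sum}
\lambda_i+\lambda_j=\big(F(\beta_i-x)-F(x-\alpha_j)\big)+\big(F(\beta_j-x)-F(x-\alpha_i)\big).
\end{equation}

The function $u$ increases by $2$ when its argument increases by $p+1$. Thus $u(x+py)=u(x-y)+2y$ for every $y\in\ZZ$, and by \eqref{eq:ends},
\begin{align*}
x+py\leq\beta_i&\iff u(x-y)+2y\leq i-1\\
&\iff 2(x-y)-u(x-y)\geq j\iff x-y\geq\alpha_j.
\end{align*}
Hence $x-\alpha_j=\lfloor(\beta_i-x)/p\rfloor$. This used only $i+j=2x+1$, so we also have $x-\alpha_i=\lfloor(\beta_j-x)/p\rfloor$. Now \eqref{eq:F} and \eqref{eq:sum} give $\lambda_i+\lambda_j=\beta_i+\beta_j-2x$. Finally, $i$ and $j$ have opposite parities, so
\[\beta_i+\beta_j-2x=\beta_1+\beta_2+(p+1)(x-1)-2x=\kappa(x)-2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
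Suppose that $e_n(x)>0$ for a special $x$, that is,
\[u(x)<n<2x-u(x).\]
Then $n\geq1$, and minimality at $n$ gives $\lambda_n\leq h\leq\lambda_{n+1}$. Since $h<m+1$, Lemma~\ref{lem:lower} shows that $A_n=[n,\beta_n]$ contains no special integer. This has two consequences. First, $x<n$, because $x\leq\beta_n$ by \eqref{eq:ends}. Second, $|A_n|<p^m$, so \eqref{eq:gaps} and \eqref{eq:sizes} give
\[\beta_{n+1}\leq\beta_n+p\leq2|A_n|+p\leq p(|A_n|+1)\leq p^{m+1}.\]

Let $n':=2x-n$ be the reflection of $n$ in $x$. Then $u(x)<n'<x$, and Lemma~\ref{lem:duality} applies to every $i\in[n',x]$, since the corresponding $j$ is at most $n+1$. Summing over $n'<i\leq x$ and using minimality at $n$, we get
\[(n-x)(\kappa(x)-2)=V_n-V_{n'}\leq h(n-n')=2h(n-x).\]
Thus $\kappa(x)-2\leq2h$. On the other hand, $x\in A_{n'}$, so the case $i=n'$ and Lemma~\ref{lem:lower} give
\[\kappa(x)-2=\lambda_{n'}+\lambda_{n+1}\geq(m+1)+h>2h.\]
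This is a contradiction.
\end{proof}

\begin{remark}\label{rem:sharp}
The range $h<m+1$ is optimal. Take $s=1$ and $0\leq m<a/2$. Then $(\beta_1,\beta_2)=(1,a+3)$ and $g_1(w)=w-w_{a+4}$. For $n\geq2$ we have $|A_n|-|B_n|\geq\beta_n-2(n-1)\geq a+1$. Hence, for $n\geq 2$ and every integer $k$,
\[v_p(g_n(w_k))\geq\deg g_n\geq1+(n-1)(a+1)\geq\tfrac12n(a+2)>n(m+1).\]
So $m+1$ is a slope of $G(w_k,-)$ for $k=a+4+(p-1)p^m$, but not for $k=a+4+(p-1)p^{m+1}$. By Theorem~\ref{thm:ghost} and classicality, the conclusion of Theorem~\ref{thm:main} fails for these weights and $h=m+1$ whenever $b=1$, $a>2m$ and $\mu(\bar r)>0$.
\end{remark}

\end{document}
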